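\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ROTS}{\mathit{ROTS}}
\newcommand{\OTS}{\mathit{OTS}}

\begin{document}
\centerline{\bf A Short Proof that Four Operators Generate the Prime Alternating Knots}
\medskip
\centerline{\footnotesize Claude. Autonomous unpublished manuscript}

\section{Abstract}

Alternating knots have been tabulated since the time of Kirkman, Little and
Tait, by methods that include those of J. H. Conway [4], of C. H. Dowker and
M. B. Thistlethwaite [5], and of J. Hoste, Thistlethwaite and J. Weeks [7].
In 2002, S. Rankin, J. Schermann and O. Smith [11, 12] gave an inductive
method. Two local operators, $D$ and $\ROTS$, raise the crossing number from
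$n$ to $n+1$, and two more, $T$ and $\OTS$, then produce every prime
alternating knot with $n+1$ crossings that is still missing.

We give a short, self-contained proof of their theorem, with all of their
restrictions on where the operators may be applied. In a diagram that the
construction misses, contract some bigons to marked vertices. Two short
calculations with three-strand words show that the triangles of the contracted
graph can be flipped freely. Steinitz's lens argument then always yields one
more bigon to contract, which is absurd.

\section{Introduction}

Knots will be considered up to homeomorphism of $S^3$, so that a knot is
identified with its mirror image, and diagrams will be drawn on the sphere.
We quote two results, and use them only to pass between knots and curves.
First, a reduced alternating diagram has the fewest crossings of any diagram of
its knot (Kauffman [8], Murasugi [10], Thistlethwaite [15]). Second, if such a
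diagram represents a composite knot, then some circle meets it in just two
points, interior to edges, and has crossings on both sides (Menasco [9]).

The only earlier proof known to us that the four operators suffice is the
original one [11]. It sorts diagrams into three classes $K_A$, $K_B$ and $K_C$,
and examines case by case how the operators pass between them. The class $K_C$
is then treated by three inductions, one inside another: on the weight of a
circuit based at a bigon, on the crossings inside a loop of that circuit, and
on the crossings inside a lens in that loop.

We keep the class $K_A$ and the lens. The other two classes, the circuits and
the loops are replaced by a single minimal counterexample, in which as many
bigons as possible have been contracted. What makes this work is
Lemma~\ref{flip}: a triangle can be flipped even when two of its vertices stand
for bigons, provided that the marks are allowed to move, and the orientation of
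the knot prevents all three vertices from doing so.

Several ingredients are borrowed. The operators are those of [11], where $D$
and $\ROTS$ are related to the splices of Calvo [2], and $\OTS$ is traced to
Conway [4]. Contracting one bigon, and carrying an arc across it by a turn and
two flips, occurs in the treatment of minimal loops in [11]; this is our case
of a triangle with one mark. Proposition~\ref{steinitz} and its method of proof
are due to Steinitz [14]; see also [6, Section 13.1], [3], and the versions in
[11] and [1, Section 6]. Rankin and Smith [13] used the same lens argument to
connect all prime alternating \emph{links} of a given size by $T$ and $\OTS$.
As we recall it, their proof also collapses groups throughout a diagram, and we
make no claim to that device. Their sequences may turn groups of any size and
sign and may change the number of components, so their theorem does not give
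the one proved here. The primeness argument in Lemma~\ref{prime} is close to
their Proposition~1. Everything that we need from these sources is proved below.

\section{Knot Configurations}

\begin{definition}
A \emph{configuration} is a closed curve on the sphere whose only singularities
are transverse double points, finite in number and at least three. We view it
as a 4-regular graph. It is \emph{prime} if at least four edges leave every
nonempty proper set of vertices.
\end{definition}

A configuration underlies exactly two alternating diagrams, which are mirror
images, and so it represents one knot. The number of edges leaving a set of
vertices is always even. Thus, by the two quoted results, a configuration with
$m$ crossings is prime if and only if it represents a prime knot of crossing
number $m$, and every prime alternating knot has such a configuration. In
particular a \emph{flype}, which carries a crossing from one end of a
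four-legged tangle to the other while turning the tangle over, takes a prime
configuration to a prime configuration of the same knot. Here a \emph{tangle}
is the part of the graph inside a disc, and its \emph{legs} are the edges that
cross the boundary of the disc.

A \emph{bigon} or \emph{triangle} is a face bounded by a cycle of length two or
three. A prime configuration has no loops, and any two of its edges with the
same endpoints bound a bigon. Indeed, otherwise each side of the cycle that
they form would receive two of the four remaining edge-ends at those endpoints,
and at most two edges would leave the vertices on either side.

\begin{definition}
A \emph{row} of length $k$ is a tangle consisting of $k$ crossings in a line,
with a bigon between each two consecutive ones. It has two legs at each end.
A \emph{$k$-group} is a maximal sequence of $k$ crossings in which consecutive
ones span a bigon, and a \emph{loner} is a crossing on no bigon.

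Orient the curve. A bigon is \emph{positive} if the two legs at an end both
enter it or both leave it, and \emph{negative} if one enters and one leaves.
All the bigons of a row or group have the same sign, which is called the sign
of the row or group.

The \emph{side faces} of a bigon are the two faces that share an edge with it.
Its \emph{end faces} are the two faces opposite to it at its vertices.
\end{definition}

Draw a four-legged tangle with two legs on the left and two on the right. The
arcs inside it pair the legs in one of three ways, which we write as $=$,
$\parallel$ and $\times$. The arcs outside do likewise, and the four arcs form
a single curve exactly when the inner and outer pairings differ. A horizontal
row has inner pairing $=$ or $\times$ according as its length is even or odd.
Both of its strands run from end to end, so it is negative exactly when the
outer pairing is $\parallel$.

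\section{The Construction Process}

Each operator replaces one tangle of a prime configuration by another, and it
is understood that some crossing lies outside the tangle. The overpasses are
then determined by alternation, so we need only describe the curves. We call an
application of $D$ or $\ROTS$ \emph{permitted} if it obeys the restrictions
of [11].

\subsection{The $D$ operator}
Draw a crossing so that one of its left legs enters and the other leaves. The
outer pairing is then $\parallel$. The operator $D$ replaces the crossing by a
horizontal bigon, which is negative. Its inverse $D^-$ contracts a negative
bigon to a crossing. It is permitted to apply $D$ to a loner, or to a crossing
of a negative group or of a positive 2-group; that is, to any crossing that
does not lie in a positive row of length three.

\subsection{The $\ROTS$ operator}
Given a horizontal bigon, $\ROTS$ makes its two lower legs cross each other.
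The result is a bigon sharing an edge with a triangle, and any such pair of
faces is called a \emph{rots tangle}. The inverse $\ROTS^-$ removes the
crossing again. The two lower legs belong to one strand, so either operation
reverses the direction of that strand along the bigon. It therefore changes the
sign of the bigon, and it changes no direction outside the tangle. It is
permitted to apply $\ROTS$ to a bigon of a negative 2-group or 3-group.

\subsection{The $\OTS$ operator}
To \emph{flip} a triangle is to push one of its sides across the opposite
vertex, as in the third Reidemeister move. All three sides give the same
result. The operator $\OTS$ flips a triangle that shares no edge with a bigon,
or equivalently, one whose six legs all lead to other crossings. The new
triangle again satisfies the latter condition, so a second $\OTS$ undoes the
first.

\subsection{The $T$ operator}
To \emph{turn} a row is to rotate it through a right angle and reattach the
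legs. The operator $T$ turns a positive row of length at least two, or a
negative row of odd length at least three. Its restriction to positive 2-groups
is denoted by $T_2$. When a bigon is turned, each side face loses an edge and
becomes an end face, and each end face gains an edge and becomes a side face.

\begin{lemma}\label{prime}
Each of $D$, $D^-$, $\ROTS$, $\ROTS^-$, $\OTS$ and $T$ takes a prime
configuration with at least four crossings to a prime configuration.
A positive bigon is still positive after it is turned.
\end{lemma}

\begin{proof}
We first check that the result is a single curve. The operators $\ROTS$,
$\ROTS^-$ and $\OTS$, and turns of odd rows, do not change how the legs are
joined inside the tangle. For $D$ and $D^-$ the outer pairing is $\parallel$
and the new inner pairing is $=$ or $\times$. For a positive row of even length
the outer pairing is neither $=$ nor $\parallel$, so it is $\times$. Hence the
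turned row again gives a single curve, and is again positive.

Let $Y$ be the subgraph induced by the crossings outside the tangle. Every leg
leads to $Y$: this follows from primeness when there are four legs, and from
the definition of $\OTS$ when there are six. Each component of $Y$ receives at
least four legs, so $Y$ is connected.

Suppose that the new vertex set can be divided into two nonempty parts with at
most two edges between them. The crossings of the new tangle cannot all be in
one part, for then the old configuration would have such a division. The new
tangle is connected and has no bridge, so both of the edges between the parts
lie within it. Thus one part contains $Y$ and every crossing that carries a
leg. The only crossings left for the other part are inner crossings of a row,
and at least four edges leave any nonempty set of these. This is a
contradiction.
\end{proof}

\section{The Construction Is Complete}

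We now show that the permitted applications of $D$ and $\ROTS$, followed by
repeated applications of $T_2$ and $\OTS$, produce every prime alternating knot
of the next crossing number. We first describe a class of knots made by $D$ and
$\ROTS$. We then prove the lens lemma, and use it to show that $T_2$ and $\OTS$
lead from this class to all the others.

\subsection{The $K_A$ configurations}

\begin{definition}
A prime configuration is a \emph{$K_A$ configuration} if it contains a negative
bigon or a rots tangle.
\end{definition}

By Lemma~\ref{prime}, a $K_A$ configuration with at least five crossings arises
from a smaller prime configuration by $D$ or $\ROTS$. The next result takes
care of the restrictions.

\begin{proposition}\label{ka}
Let $C$ be a $K_A$ configuration with $n+1\ge5$ crossings. After at most two
flypes, $C$ is the result of a permitted application of $D$ or $\ROTS$ to a
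prime configuration with $n$ crossings.
\end{proposition}

\begin{proof}
Case 1: $C$ has a negative bigon $G$. Contract $G$ to a crossing $x$. Applying
$D$ to $x$ restores $C$, and this is permitted unless $x$ lies in a positive
row of length three. In that event, draw the row horizontally. In $C$ it
appears as two single crossings together with $G$, which stands vertically in
the place of $x$. After a flype if $G$ is in the middle, the two crossings are
on the same side of $G$, say the left, and span a bigon $G'$. The right legs of
$G'$ are the left legs of $G$, which belong to one strand of $G$. Hence $G'$ is
negative.

Contract $G'$ to a crossing $x'$. A positive bigon at $x'$ would be the face
above or below $x'$, and so would double one of the two edges from $x'$ to $G$.
Then $x'$ and the crossings of $G$ would span five edges, and only two edges
would leave these three crossings, contrary to Lemma~\ref{prime}. So it is
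permitted to apply $D$ to $x'$.

Case 2: $C$ has no negative bigon. Then it has a rots tangle $R$ whose bigon is
positive, and $\ROTS^-$ changes $R$ into a negative bigon. Applying $\ROTS$
restores $C$, and this is permitted unless that bigon lies in a row of length
four. In that event the row appears in $C$ as $R$ together with two single
crossings, and at each of its ends one leg enters and one leaves. After at most
one flype across $R$, the two crossings span a bigon at an end of the row. This
bigon is negative, so Case 1 applies.
\end{proof}

The corresponding step in [11] is stated without flypes, but they are sometimes
needed. In the standard configuration of the pretzel knot $P(1,2,1,3,3)$, the
only negative bigon contracts into a positive 3-group, and no positive bigon is
in a rots tangle. Since a flype does not change the knot, this has no effect on
the enumeration.

\subsection{Lenses}

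Let $H$ be a connected 4-regular graph on the sphere. It may consist of several
closed curves. A \emph{strand} is a walk that goes straight on at every vertex.

\begin{definition}
A \emph{polygon} is a closed disc, bounded by a cycle of $H$, such that at each
vertex of the cycle at most one edge points into the disc. The vertices where
none does are its \emph{corners}; at the others the boundary goes straight on.
The corners cut the boundary into \emph{sides}, the whole boundary being one
side if there are fewer than two corners. A \emph{lens} is a polygon with at
most two corners.
\end{definition}

\begin{proposition}[Steinitz]\label{steinitz}
Some finite sequence of flips changes $H$ into a graph with a loop or a bigon.
\end{proposition}

\begin{proof}
Follow a strand until it first meets itself. It closes a cycle that goes
straight on at all vertices but at most one, and one of the two discs bounded
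by this cycle is a lens. Among all lenses in all graphs obtainable from $H$ by
flips, choose a lens $L$ with the fewest faces. If $L$ is a face, we are done,
so suppose that it is not.

Let $P\subseteq L$ be a polygon and let $v$ be a vertex of its boundary that is
not a corner. Since the graph is connected, there is such a vertex unless $P$
is a face. Follow the strand from $v$ into $P$ until it reaches the boundary
again, and call this arc the \emph{chord} from $v$. The chord cannot meet
itself, for its first self-intersection would be the only corner of a lens
smaller than $L$. It cannot end on the side containing $v$, for it would then
cut off a lens smaller than $L$. Therefore
\begin{equation}\label{chord}
\text{every chord of $P$ is a simple arc joining inner vertices of two
different sides.}
\end{equation}
In particular $L$ has two sides $\alpha$ and $\beta$, each with an inner vertex.

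Consider the three-cornered polygons in $L$ that meet $\alpha$ in exactly one
of their sides, and have another side consisting of a single edge. There is
one: take the vertex of $\beta$ next to a corner of $L$, and cut off that
corner by the chord from this vertex. Let $\Delta$ be such a polygon with the
fewest faces. Call its sides $\alpha'$, $e$ and $\gamma$, where
$\alpha'\subseteq\alpha$ and $e$ is an edge. By (\ref{chord}), every chord of
$\Delta$ joins $\alpha'$ to $\gamma$. If there were a chord, then $\gamma$
would have an inner vertex next to the corner $\alpha'\cap\gamma$, and the
chord from that vertex would cut off a smaller polygon of the same kind. Hence
$\Delta$ is a face, and so a triangle.

Flip $\Delta$ by pushing $\alpha$ across the opposite vertex $z$. If $z$ is
interior to $L$, this moves $\alpha$ inwards past $z$. If $z$ is on $\beta$,
then $\Delta$ occupies a corner of $L$, and that corner slides along $\beta$
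past $z$. In both cases $\Delta$ is swept out of the lens and the new triangle
lies outside it. We obtain a lens with one face fewer than $L$, a contradiction.
\end{proof}

\subsection{The stray configurations}

\begin{definition}
A prime configuration with at least five crossings is \emph{stray} if it cannot
be obtained from a $K_A$ configuration by a finite, possibly empty, sequence of
$T_2$ and $\OTS$ operations.
\end{definition}

\begin{lemma}\label{stray}
Let $C$ be a stray configuration.
\begin{itemize}
\item[(a)] Every bigon of $C$ is positive, and no bigon shares an edge with a
triangle.
\item[(b)] Turning any bigon of $C$ gives a stray configuration.
\item[(c)] Flipping any triangle of $C$ gives a stray configuration.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) says that $C$ is not a $K_A$ configuration. By (a) and
Lemma~\ref{prime}, turning a bigon gives a prime configuration $C'$ in which
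the turned bigon is positive. Neither of its end faces is a bigon, since
neither side face of the original bigon was a triangle. So it is a positive
2-group, and $T_2$ takes $C'$ to $C$. Hence $C'$ is stray. Finally, by (a)
every flip in $C$ is an $\OTS$ operation. It gives a prime configuration from
which $\OTS$ recovers $C$, and which is therefore stray.
\end{proof}

\begin{definition}
A \emph{marked graph} is a connected 4-regular graph on the sphere, some of
whose vertices are marked. An \emph{expansion} of it is obtained by replacing
every marked vertex by a bigon, lying in either of the two possible directions.
A marked graph is \emph{stray} if some expansion of it is a stray configuration.
\end{definition}

Any two expansions differ by turns of bigons. So by Lemma~\ref{stray}(b),
\emph{every} expansion of a stray marked graph is a stray configuration. When
we expand a vertex, we may thus choose whether a given face at that vertex
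becomes an end face of the new bigon, or gains an edge and becomes a side face.
It also follows that a marked graph remains stray under each of these changes:
\begin{itemize}
\item[(i)] replacing a marked vertex by a bigon with unmarked vertices, in
either direction;
\item[(ii)] contracting a bigon with unmarked vertices to a marked vertex;
\item[(iii)] flipping a triangle with unmarked vertices.
\end{itemize}
For (i) and (ii), the old and new graphs have an expansion in common. For
(iii), apply Lemma~\ref{stray}(c) to an expansion.

\begin{lemma}\label{flip}
Flip any triangle of a stray marked graph. Then the vertices of the new
triangle can be marked so that the resulting graph is stray.
\end{lemma}

\begin{proof}
Draw three strands running from left to right. Write $a$ for a crossing of the
upper two and $b$ for a crossing of the lower two, and write $A$ and $B$ for
the same crossings when marked. Apart from marks, a neighbourhood of the
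triangle can be drawn as the word $aba$, with any chosen vertex in any chosen
position, and the flip replaces it by $bab$. Write $u\to v$ if replacing the
tangle $u$ by the tangle $v$ always takes stray marked graphs to stray marked
graphs. By (i), (ii) and (iii),
\[
A\to aa,\qquad bb\to B,\qquad aba\to bab .
\]
The last rule settles the case of no marks. In the calculations below,
parentheses enclose the letters that are about to be replaced.

Case 1: one vertex is marked. We have
\[
Aba\;\to\;a(aba)\;\to\;(aba)b\;\to\;ba(bb)\;\to\;baB .
\]
Thus a triangle with one mark can be flipped, the mark staying at the crossing
of the same two strands. If the marked vertex is drawn in the middle, this same
fact reads $aBa\to bAb$.

Case 2: two vertices are marked. Using Case 1 twice, we have
\[
AbA\;\to\;(Aba)a\;\to\;b(aBa)\;\to\;(bb)Ab\;\to\;BAb .
\]

Case 3: all three vertices are marked. Take an expansion in which the triangle
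is an end face of all three new bigons. These bigons are positive by
Lemma~\ref{stray}(a). So at each vertex of the triangle, its two edges both
point towards the vertex or both point away from it. Vertices of the two kinds
must then alternate around a cycle of length three. This case therefore cannot
occur.
\end{proof}

\begin{theorem}\label{none}
Every prime configuration with at least five crossings can be obtained from a
$K_A$ configuration by a finite sequence of $T_2$ and $\OTS$ operations.
\end{theorem}

\begin{proof}
Suppose that there is a stray configuration. It is a stray marked graph with no
marks, so we may choose a stray marked graph $H$ with the fewest vertices.
Flips do not change the number of vertices. By Proposition~\ref{steinitz} and
Lemma~\ref{flip}, we may therefore assume that $H$ has a loop or a bigon.

If $H$ has a loop, then in an expansion at most two edges leave the one or two
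crossings that come from its vertex. This contradicts primeness.

If $H$ has a bigon with a marked vertex, expand that vertex so that this face
becomes a side face. Expand its other vertex, if marked, so that it becomes an
end face. The face is now a triangle sharing an edge with a bigon, which
contradicts Lemma~\ref{stray}(a).

So $H$ has a bigon with unmarked vertices. Contracting it gives, by (ii), a
stray marked graph with fewer vertices than $H$, a final contradiction.
\end{proof}

We can now deduce the theorem of Rankin, Schermann and Smith. To apply an
operator to a knot means to apply it to any prime configuration of that knot.

\begin{theorem}\label{main}
Let $n\ge4$. Carry out all permitted applications of $D$ and $\ROTS$ on the
prime alternating knots of crossing number $n$. Then apply $T_2$ and $\OTS$
repeatedly to the knots obtained, until no new knot appears. The knots produced
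are exactly the prime alternating knots of crossing number $n+1$. The same is
true if $D$, $\ROTS$ and $T$ are used without the restrictions.
\end{theorem}

\begin{proof}
With or without the restrictions, Lemma~\ref{prime} shows that only prime
alternating knots of crossing number $n+1$ are produced. Conversely, let $C$ be
a prime configuration of such a knot. By Theorem~\ref{none}, a sequence of
$T_2$ and $\OTS$ operations leads to $C$ from a $K_A$ configuration with $n+1$
crossings. By Proposition~\ref{ka}, the knot represented by that configuration
is produced by a permitted application of $D$ or $\ROTS$.
\end{proof}

\section{Summary}

Starting from the figure eight knot, the four operators generate every prime
alternating knot with five or more crossings. Beyond the elementary properties
of the operators, the proof consists of Steinitz's lens argument, the two word
calculations and the parity observation of Lemma~\ref{flip}, and one choice of
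a smallest marked graph. Flypes enter only in Proposition~\ref{ka}, and neither
the flyping theorem nor the theory of orbits of groups is needed.

\section{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[1] V. Bazier-Matte and R. Schiffler, Knot theory and cluster algebras II: The
knot cluster, arXiv:2405.16592.

[2] J. A. Calvo, Knot enumeration through flypes and twisted splices, J. Knot
Theory Ramifications 6 (1997), 785--798.

[3] H.-C. Chang and J. Erickson, Untangling planar curves, Discrete Comput.
Geom. 58 (2017), 889--920; arXiv:1702.00146.

[4] J. H. Conway, An enumeration of knots and links, and some of their
algebraic properties, in Computational Problems in Abstract Algebra, Pergamon,
Oxford, 1970, 329--358.

[5] C. H. Dowker and M. B. Thistlethwaite, Classification of knot projections,
Topology Appl. 16 (1983), 19--31.

[6] B. Gr\"unbaum, Convex Polytopes, Interscience, New York, 1967.

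[7] J. Hoste, M. Thistlethwaite and J. Weeks, The first 1,701,936 knots, Math.
Intelligencer 20 (1998), no. 4, 33--48.

[8] L. H. Kauffman, State models and the Jones polynomial, Topology 26 (1987),
395--407.

[9] W. Menasco, Closed incompressible surfaces in alternating knot and link
complements, Topology 23 (1984), 37--44.

[10] K. Murasugi, Jones polynomials and classical conjectures in knot theory,
Topology 26 (1987), 187--194.

[11] S. Rankin, J. Schermann and O. Smith, Enumerating the prime alternating
knots, Part I, arXiv:math/0211346; J. Knot Theory Ramifications 13 (2004),
57--100.

[12] S. Rankin, J. Schermann and O. Smith, Enumerating the prime alternating
knots, Part II, arXiv:math/0211348; J. Knot Theory Ramifications 13 (2004),
101--149.

[13] S. Rankin and O. Smith, Enumerating the prime alternating links,
arXiv:math/0211451.

[14] E. Steinitz and H. Rademacher, Vorlesungen \"uber die Theorie der
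Polyeder, Springer, Berlin, 1934.

[15] M. B. Thistlethwaite, A spanning tree expansion of the Jones polynomial,
Topology 26 (1987), 297--309.

\endgroup
\end{document}
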